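\documentclass[12pt]{article}

\usepackage{amsmath,enumerate}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}}

\newcommand{\rex}{\textup{rex}}
\newcommand{\ex}{\textup{ex}}

\title{Regular Tur\'an numbers from sum graphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rex(n,F)$ be the largest size of a regular $F$-free graph of order
$n$. Tait and Timmons proved lower bounds of the correct order of magnitude
on $\rex(n,F)$ for $F=C_4$, $K_{2,t}$, $K_{3,3}$, and $K_{s,t}$ with $t>s!$.
We obtain all four bounds from one short construction, which also covers
$K_{s,t}$ for $t>(s-1)!$.
\end{abstract}

\section{Introduction}

A graph is {\em $F$-free} if it has no subgraph isomorphic to $F$. The
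{\em Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $F$-free
graph on $n$ vertices, and the {\em regular Tur\'an number} $\rex(n,F)$ is
the same maximum taken over regular graphs. The second function was
introduced by Gerbner, Patk\'os, Tuza, and Vizer \cite{GPTV}, and was studied
for non-bipartite $F$ in \cite{CJK} and \cite{CT}.

For complete bipartite graphs, K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}
showed that
\[
\rex(n,K_{s,t})\leq \ex(n,K_{s,t})=O(n^{2-1/s}).
\]
Algebraic constructions attain this order of magnitude in many cases, but
only for special values of $n$. Adding isolated vertices destroys regularity,
so it takes further work to bound $\rex(n,K_{s,t})$ from below for every
large $n$. This was done by Tait and Timmons, whose four main results are as
follows.

\begin{theorem}[Tait and Timmons \cite{TT}]\label{TT theorem}
The following hold as $n\to\infty$.
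\begin{enumerate}[(a)]
\item $\rex(n,C_4)\geq \left(\frac{1}{2\sqrt6}-o(1)\right)n^{3/2}$.
\item $\rex(n,K_{2,2t+1})\geq \left(\sqrt{t/20}-o(1)\right)n^{3/2}$ for every
even $t\geq 2$.
\item $\rex(n,K_{3,3})\geq \frac12\, 14^{-2/3}\,n^{5/3}-O(n^{3/5})$.
\item $\rex(n,K_{s,t})\geq Cn^{2-1/s}$ for $s\geq3$ and $t>s!$, where $C>0$
depends only on $s$.
\end{enumerate}
\end{theorem}

Each part has its own proof in \cite{TT}. Parts (a) and (b) combine a
bipartite graph with a special graph of odd order. Parts (c) and (d) use the
theorem of Wei and Wooley \cite{WW} on sums of powers of almost equal primes.
Part (d) also needs Gauss sums and the spectral condition for Hamiltonicity of
Butler and Chung \cite{BC}. We avoid all of these, and prove the following
single statement.

\begin{theorem}\label{main theorem}
Fix integers $s\geq2$, $h\geq1$, and $t>(s-1)!\,h^{s-1}$. Then
\[
\rex(n,K_{s,t})\geq
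\left(\frac12-o(1)\right)
\left(\frac{h}{3\cdot 2^{s-1}}\right)^{1-1/s} n^{2-1/s}.
\]
\end{theorem}

Theorem \ref{TT theorem} follows by substitution.
\begin{enumerate}[(a)]
\item Taking $s=2$ and $h=1$ gives the constant $\frac{1}{2\sqrt6}$ for
$C_4=K_{2,2}$.
\item Taking $s=2$ and $h=2t$ gives the constant $\sqrt{t/12}>\sqrt{t/20}$
for $K_{2,2t+1}$, whether $t$ is even or odd.
\item Taking $s=3$ and $h=1$ gives the constant
$\frac12\,12^{-2/3}>\frac12\,14^{-2/3}$ for $K_{3,3}$. Hence (c) holds for
large $n$ with no error term.
\item Taking $h=1$ gives (d) in the wider range $t>(s-1)!$.
\end{enumerate}

We do not settle the question, raised in \cite{TT}, of whether
$\rex(n,C_4)\sim\ex(n,C_4)$.

Section \ref{preliminaries} outlines the argument and gives two known lemmas,
with proofs. Theorem \ref{main theorem} is proved in Section
\ref{kst section}.

\section{Preliminaries}\label{preliminaries}

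Call a subset $A$ of an abelian group $\Gamma$ {\em $K_{s,t}$-free} if there
are no sets $X,Y\subseteq\Gamma$ with $|X|=s$, $|Y|=t$, and
$X+Y\subseteq A$. The sets $X$ and $Y$ are allowed to overlap. For integers,
this notion goes back to Erd\H{o}s and Harzheim \cite{EH}. The {\em sum
graph} of $A$ has vertex set $\Gamma$, and distinct $x$ and $y$ are adjacent
when $x+y\in A$. If $A$ is $K_{s,t}$-free, then so is its sum graph. A vertex
$x$ is an {\em absolute point} if $2x\in A$. Absolute points have degree
$|A|-1$, and the other vertices have degree $|A|$.

Our strategy is to start with one large $K_{s,t}$-free set and copy it into
cyclic groups. Any large enough order is allowed, so we can use two or three
groups whose orders are odd and add up to $n$. The resulting sum graphs have
the same degrees and the same number of absolute points, and a matching
between them makes their union regular. The idea of matching absolute points
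in different components is taken from the proof of Theorem
\ref{TT theorem}(d) in \cite{TT}. What is new is the choice of components,
which makes it unnecessary to write $n$ as a sum of powers or to delete any
edges, and the observation that the matching is also harmless when $s=2$.

Besides the prime number theorem for arithmetic progressions, we quote only
the following result, on which the construction of norm graphs rests.

\begin{theorem}[Koll\'ar, R\'onyai, and Szab\'o \cite{KRS}]\label{KRS theorem}
Let $K$ be a field and let $a_{i\ell},b_i\in K$ for $1\leq i,\ell\leq r$.
Suppose that $a_{1\ell},\dots,a_{r\ell}$ are distinct for each $\ell$. Then
the system
\[
(w_1+a_{i1})(w_2+a_{i2})\cdots(w_r+a_{ir})=b_i \qquad (1\leq i\leq r)
\]
has at most $r!$ solutions $(w_1,\dots,w_r)\in K^r$.
\end{theorem}

We apply this with $r=s-1$. For $C_4$, $K_{2,t}$, and $K_{3,3}$ we therefore
need only $r\leq2$, where it amounts to solving a linear or a quadratic
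equation.

Our starting set is the one whose sum graph is the projective norm graph, taken
modulo a subgroup. The next lemma and its proof are due to Alon, R\'onyai, and
Szab\'o \cite{ARS}, who work with the graph. For $s=2$, the set is a quotient
of Ruzsa's Sidon set \cite{R}, and it is used in \cite{TT} as well.

\begin{lemma}\label{norm lemma}
Let $s,h,t$ be as in Theorem \ref{main theorem}, and let
$p\equiv1\pmod h$ be a prime. Then the group
$\Gamma=\mathbb{Z}_p^{s-2}\times\mathbb{Z}_{p(p-1)/h}$ contains a
$K_{s,t}$-free set of size $p^{s-1}-1$.
\end{lemma}

\begin{proof}
Let $K=\mathbb{F}_{p^{s-1}}$, let $N(x)=x\cdot x^p\cdots x^{p^{s-2}}$ be the
norm from $K$ to $\mathbb{F}_p$, and let $H$ be the subgroup of
$\mathbb{F}_p^*$ of order $h$. Since $p$ and $(p-1)/h$ are coprime, we may
identify $\Gamma$ with $(K,+)\times(\mathbb{F}_p^*/H)$. Put
\[
A=\{(x,N(x)H): x\in K^*\}.
\]

Suppose that $X+Y\subseteq A$, where $X=\{(x_i,u_i):1\leq i\leq s\}$ has size
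$s$ and $Y=\{(y_j,v_j):1\leq j\leq t\}$ has size $t$. Then $x_i+y_j\neq0$ and
$N(x_i+y_j)H=u_iv_j$ for all $i,j$. In particular, $x_i=x_{i'}$ would force
$u_i=u_{i'}$. So the $x_i$ are distinct, and likewise the $y_j$. Define
$c_i=1/(x_i-x_s)$ for $i<s$, and $z_j=1/(x_s+y_j)$. Then
\[
N(z_j+c_i)=N\left(c_i\cdot\frac{x_i+y_j}{x_s+y_j}\right)
\in N(c_i)\,u_iu_s^{-1},
\]
and this coset of $H$ does not depend on $j$. Thus each of the $t$ distinct
elements $z_j$ solves one of $h^{s-1}$ systems of the form
\[
N(z+c_i)=b_i\qquad(1\leq i\leq s-1).
\]
The $c_i$ are distinct and
$N(z+c_i)=\prod_{\ell=0}^{s-2}(z^{p^\ell}+c_i^{p^\ell})$, so by Theorem
\ref{KRS theorem} each system has at most $(s-1)!$ solutions. This gives
$t\leq(s-1)!\,h^{s-1}$, a contradiction.
\end{proof}

\bigskip

To move this set into cyclic groups we use the standard device of adding
digits without carries. It has been applied to $K_{s,t}$-free sets by Peng,
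Tesoro, and Timmons \cite{PTT} (see also \cite{CiT}), and the case $r=1$ is
used in \cite{TT} to build bipartite graphs.

\begin{lemma}\label{cyclic lemma}
If $\Gamma=\mathbb{Z}_{m_1}\times\cdots\times\mathbb{Z}_{m_r}$ contains a
$K_{s,t}$-free set of size $d$, then so does $\mathbb{Z}_m$ for every
$m\geq2^r|\Gamma|$.
\end{lemma}

\begin{proof}
For $a=(a_1,\dots,a_r)\in\Gamma$ with $0\leq a_i<m_i$, let
\[
\phi(a)=a_1+(2m_1)a_2+(2m_1)(2m_2)a_3+\cdots+(2m_1)\cdots(2m_{r-1})a_r.
\]
In the mixed base $(2m_1,\dots,2m_r)$, the integer $\phi(a)+\phi(b)$ has
digits $a_i+b_i<2m_i$, and it is less than $2^r|\Gamma|\leq m$. Hence its
residue modulo $m$ determines $a+b$. We now regard $\phi$ as a map to
$\mathbb{Z}_m$. Taking $b=0$ shows that it is injective.

Let $A\subseteq\Gamma$ be $K_{s,t}$-free. Suppose that $\phi(A)$ is not, so
that $x_i+y_j=\phi(\alpha_{ij})$ with $\alpha_{ij}\in A$, for distinct
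$x_1,\dots,x_s$ and distinct $y_1,\dots,y_t$ in $\mathbb{Z}_m$. Then
$\phi(\alpha_{ij})+\phi(\alpha_{11})=\phi(\alpha_{i1})+\phi(\alpha_{1j})$, and
so
\[
\alpha_{ij}=\alpha_{i1}+(\alpha_{1j}-\alpha_{11}).
\]
The $s$ elements $\alpha_{i1}$ are distinct, as are the $t$ elements
$\alpha_{1j}-\alpha_{11}$. This contradicts the choice of $A$.
\end{proof}

\section{The regular Tur\'an number of $K_{s,t}$}\label{kst section}

We now prove Theorem \ref{main theorem}. The first step is to join sum graphs
of odd order into a regular graph.

\begin{lemma}\label{gluing lemma}
Let $t\geq s\geq2$ and $k\geq2$, let $d$ be even, and let $n_1,\dots,n_k$ be
odd. If each $\mathbb{Z}_{n_i}$ contains a $K_{s,t}$-free set $A_i$ of size
$d$, then there is a $d$-regular $K_{s,t}$-free graph on $n_1+\cdots+n_k$
vertices.
\end{lemma}

\begin{proof}
Let $G_i$ be the sum graph of $A_i$. Since $n_i$ is odd, $x\mapsto2x$ is a
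bijection of $\mathbb{Z}_{n_i}$, so $G_i$ has exactly $d$ absolute points.
Split them into two sets $P_i$ and $Q_i$ of size $d/2$. Take the disjoint
union of the $G_i$, and for each $i$ add a perfect matching between $P_i$ and
$Q_{i+1}$, with indices modulo $k$. The resulting graph is $d$-regular. Its
new edges form a matching, and they are exactly the edges that join different
$G_i$.

Suppose that this graph contains a copy of $K_{s,t}$, with parts $U$ and $V$
of sizes $s$ and $t$. Each $G_i$ is $K_{s,t}$-free, so the copy has a new edge
$uv$ with $u\in U$ and $v\in V$. Say $u$ is in $G_i$ and $v$ is in $G_j$,
where $i\neq j$. Take any $u'\in U\setminus\{u\}$ and
$v'\in V\setminus\{v\}$. The edges $uv'$ and $u'v$ meet $uv$, so they are not
new. Hence $v'$ is in $G_i$ and $u'$ is in $G_j$, and therefore $u'v'$ is new.

If $t\geq3$, then two choices of $v'$ give two new edges at $u'$, which is
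impossible. If $s=t=2$, then $u$ and $v'$ are adjacent absolute points of
$G_i$. This means that $\{u,v'\}+\{u,v'\}\subseteq A_i$, which is also
impossible.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{main theorem}]
Note that $t>(s-1)!$ implies $t\geq s$. Let $n$ be large, and let $p$ be the
largest prime with $p\equiv1\pmod h$ and $2^{s-1}p^s/h\leq n/3$. By the prime
number theorem for arithmetic progressions (see \cite{D}),
\[
p=(1-o(1))\left(\frac{hn}{3\cdot2^{s-1}}\right)^{1/s}.
\]
Put
\[
d=p^{s-1}-1 \qquad\mbox{and}\qquad M=2^{s-1}p^{s-1}\cdot\frac{p-1}{h}+1.
\]
Then $d$ is even, $M$ is odd, and $M\leq 2^{s-1}p^s/h\leq n/3$. By Lemma
\ref{norm lemma}, and Lemma \ref{cyclic lemma} with $r=s-1$, the group
$\mathbb{Z}_m$ contains a $K_{s,t}$-free set of size $d$ for every $m\geq M$.

Write $n=M+(n-M)$ if $n$ is even, and $n=M+M+(n-2M)$ if $n$ is odd. In both
cases every summand is odd and at least $M$. Lemma \ref{gluing lemma} now
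gives a $d$-regular $K_{s,t}$-free graph on $n$ vertices, so
\[
\rex(n,K_{s,t})\geq\frac{nd}{2}
=\left(\frac12-o(1)\right)
\left(\frac{h}{3\cdot2^{s-1}}\right)^{1-1/s}n^{2-1/s}.
\]
\end{proof}

\end{document}
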